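\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exact edge solitons in modulated honeycomb media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge spectrum of a topological insulator covers the bulk gap. A nonlinear pulse on the edge is therefore resonant with a linear wave and is expected to radiate. We prove that exact, exponentially localized edge solitons exist in spite of this. Our main theorem produces them, at a sequence of frequencies, near a nondegenerate extremum of an edge band that overlaps one other band. Conservation of flux and a connectedness argument take the place of exponential asymptotics. We apply the theorem to Maxwell's equations in a gyrotropic honeycomb crystal with a domain wall. We also apply it to the cubic Dirac equation, where it gives travelling solitons on walls without symmetry, including solitons carried by the chiral branch itself. For the $\tanh$ wall, on which Hu, Hong and Zhu computed lump-like modes, we prove variationally that lumps exist at every speed below that of the edge state and at every frequency in one half of the gap.
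\end{abstract}

\section{Introduction}

An interface between photonic crystals with different Chern numbers guides light in one direction only \cite{HR}. At high intensity the Kerr effect becomes important, and much work has gone into finding pulses that it holds together on such an interface \cite{ACM,LC,MR,JC}. This paper asks whether these \emph{edge solitons} exist as true solutions.

Consider Maxwell's equations with $\mathbf D=\hat\epsilon\mathbf E+\sigma|\mathbf E|^2\mathbf E$ and $\mathbf B=\hat\mu\mathbf H$ in a two-dimensional medium, as in Hu, Hong and Zhu \cite{HHZ}. For a transverse magnetic field $\mathbf E=(0,0,U(x))e^{-i\omega t}$, $x\in\R^2$, they are equivalent to
\begin{equation}\label{maxwell}
-\nabla\cdot(A\nabla U)=\omega^2(\epsilon+\sigma|U|^2)U .
\end{equation}
Here $\epsilon=\hat\epsilon_{33}$, and $A=\mu_\perp^T/\det\mu_\perp$, where $\mu_\perp$ is the in-plane block of $\hat\mu$. The envelope equation derived in \cite{HHZ} for a slowly modulated honeycomb medium is
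\begin{equation}\label{dirac}
i\partial_t\alpha=H\alpha-\gamma(\alpha)\alpha,\qquad H=\sigma_1D_1+i\sigma_2\partial_2+m(x_2)\sigma_3+V(x_2).
\end{equation}
Here $D_1=-i\partial_1$, the $\sigma_j$ are the Pauli matrices, $m(\pm\infty)=\pm1$, and
\[
\gamma(\alpha)=\diag\bigl(p_1|\alpha_1|^2+p_2|\alpha_2|^2,\ p_1|\alpha_2|^2+p_2|\alpha_1|^2\bigr).
\]
We have added a decaying matrix potential $V$, which is zero in \cite{HHZ}. A travelling wave $\alpha=e^{-i\mu t}\psi(x_1-ct,x_2)$ solves
\begin{equation}\label{travel}
(H-cD_1-\mu)\psi=\gamma(\psi)\psi ,
\end{equation}
and $\mu$ lies in the bulk gap of the moving frame exactly when $\mu^2+c^2<1$.

\begin{definition}
A soliton is a nonzero smooth solution that decays exponentially as $|x|\to\infty$.
\end{definition}

\subsection{Physical motivations and main results}

The topology that protects edge states is also the obstacle to solitons. A chiral band crosses the whole gap, so the frequency of any soliton is embedded in the continuous spectrum. The usual reduction to a nonlinear Schr\"odinger equation ignores the resulting radiation, which is smaller than every power of the amplitude. We obtain the following results.

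\begin{enumerate}
\item \emph{A general existence theorem} (Theorem \ref{main}). Consider a reversible elliptic equation with a Kerr nonlinearity, periodic along the edge. Suppose that a nondegenerate band extremum overlaps exactly one other band, without a resonance of order at most four, and that the nonlinearity is focusing there. Then solitons exist at a sequence of frequencies tending to the extremum. No hypothesis on the radiation amplitude is needed.
\item \emph{Solitons of Maxwell's equations} (Theorem \ref{thmax}). Take a mirror-symmetric honeycomb crystal satisfying the no-fold condition, with a weak and sufficiently wide gyrotropic domain wall along a zigzag direction. For either sign of $\sigma$, equation \eqref{maxwell} has solitons at infinitely many frequencies inside the chiral band.
\item \emph{Travelling solitons without symmetry} (Theorem \ref{thdirac}). Every wall $m$ that binds a massive edge mode carries solitons of every speed $|c|<1$. An arbitrarily small $V$ bends the chiral branch of the $\tanh$ wall so that this branch itself carries solitons, moving at its group velocity.
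\item \emph{Lumps} (Theorem \ref{thlump}). Let $m=\tanh$, $V=0$, $p_1>0$ and $0\le p_2\le3p_1$. Then \eqref{travel} has a soliton whenever $\mu>0$ and $\mu^2+c^2<1$. There is no restriction on the amplitude.
\end{enumerate}

\subsection{Connections to previous studies and outline}

The linear theory of honeycomb domain walls is developed in \cite{FLW,LWZ,DW}. Section \ref{smax} adapts the reduction of Drouot and Weinstein \cite{DW} to the Maxwell operator. Standing lumps of \eqref{dirac} were found numerically in \cite{HHZ}, where moving ones were also announced. The studies of edge solitons in \cite{ACM,LC,MR,JC} are asymptotic, numerical or experimental, and the exact edge modes in \cite{SSLK} do not decay along the edge. The rigorous results for Maxwell and Dirac equations in \cite{DR,B1,B2} concern frequencies in a spectral gap. We know of no earlier proof that a soliton exists in a chiral edge band.

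That two radiating pulses can cancel each other's tails is known from formal asymptotics and computations for the third-order Schr\"odinger equation \cite{CA,YA}; see the survey \cite{CMYK}. This is the mechanism behind Theorem \ref{main}. For Hamiltonian flows, \cite{MHO} obtains multi-loop homoclinic orbits by unfolding a given homoclinic orbit, and \cite{JBL} obtains multi-loop orbits homoclinic to small periodic orbits. A periodic edge has no conserved momentum, so there are two exponentially small obstructions, radiation and pinning. Our argument removes both without computing either. The centre manifold construction follows \cite{VI,FS}. Theorem \ref{thlump} uses the dual variational method for Dirac equations \cite{I,B2} and an estimate of Brezis--Nirenberg type \cite{BN}. Its new ingredient is that the wall attracts every bulk soliton of positive frequency.

Section \ref{sfb} contains the linear preliminaries, and Section \ref{smain} proves the general theorem. Section \ref{smax} treats Maxwell's equations and Section \ref{sdirac} the envelope equation. Section \ref{sconc} lists what remains open.

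\section{Edge operators and Floquet--Bloch theory}\label{sfb}

\subsection{Embedded band edges}

Let $L$ be a self-adjoint, uniformly elliptic differential operator of order $r\in\{1,2\}$ on $L^2(\R^2;\C^d)$. Let $N(\psi)=\Gamma(x,\psi)\psi$, where $\Gamma$ is a Hermitian matrix whose entries are linear combinations of the products $\bar\psi_i\psi_j$. All coefficients are smooth, bounded with all their derivatives, and $1$-periodic in $x_1$. Put
\[
\tau\psi(x)=\psi(x_1+1,x_2),\qquad \cR\psi(x)=\overline{\psi(-x_1,x_2)},
\]
and assume that $L$ and $N$ commute with $\cR$. We study
\begin{equation}\label{gen}
(L-\mu)\psi=N(\psi).
\end{equation}
If $L$ and $N$ also commute with $x_2\mapsto-x_2$, then everything in Sections \ref{sfb} and \ref{smain}, hypotheses included, may be restricted to functions even in $x_2$.

Let $L(k)$ be $L$ acting on the functions with $\tau\psi=e^{ik}\psi$ that are square integrable on $\Sigma=(0,1)\times\R$. Inner products are antilinear in the first argument.

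\begin{definition}\label{edge}
A real number $\mu_0$ is an embedded band edge if the following hold.
\begin{enumerate}
\item[(A1)] It is not in the essential spectrum of any $L(k)$.
\item[(A2)] It is an eigenvalue of $L(k)$ for exactly two values $k_0,k_1\in\R/2\pi\Z$. Both eigenvalues are simple, and their branches satisfy $\lambda_0'(k_0)=0$, $\lambda_0''(k_0)\ne0$ and $\lambda_1'(k_1)\ne0$.
\item[(A3)] $e^{iq(k_1-k_0)}\ne1$ for $q=1,2,3,4$.
\end{enumerate}
\end{definition}

Fix such a $\mu_0$ and write $\lambda''=\lambda_0''(k_0)$. Choose eigenfunctions $\Phi_j(k)$, analytic near $k_j$ and normalized in $L^2(\Sigma)$ for real $k$, with $\cR\Phi_j(k)=\Phi_j(\bar k)$. The Kerr coefficient of the band edge is the real number
\[
g=\la\Phi_0(k_0),N(\Phi_0(k_0))\ra_{L^2(\Sigma)}.
\]

\subsection{Solutions of slow growth}

Apply the implicit function theorem to $\nu^{-1}\Im\lambda_0(\xi+i\nu)$ and to $\lambda_1$. For small $\nu$ this gives smooth real functions $\xi(\nu)=k_0+O(\nu^2)$, $k(\nu)=k_1+O(\nu^2)$ and $\mu(\nu)$ with
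\[
\lambda_0(\xi\pm i\nu)=\lambda_1(k(\nu))=\mu(\nu)=\mu_0-\tfrac12\lambda''\nu^2+O(\nu^4).
\]
From now on $\mu=\mu(\nu)$. Set $\vartheta(\nu)=k(\nu)-\xi(\nu)$, $\Phi_\pm=\Phi_0(\xi\mp i\nu)$, and
\[
e_1=\frac{\Phi_++\Phi_-}2,\qquad e_2=\frac{\Phi_+-\Phi_-}{2\nu},\qquad e_3=\Phi_1(k(\nu)),\qquad Ez=\sum_jz_je_j .
\]
These solutions of $(L-\mu)\psi=0$ are linearly independent and smooth in $\nu$, also at $\nu=0$. If we define $\cR z=(\bar z_1,-\bar z_2,\bar z_3)$, then $\cR E=E\cR$.

Let $\|\psi\|_n$ be the $H^2$ norm on $(n-1,n+1)\times\R$. Let $X_\eta$ be the space with norm $\sup_ne^{-\eta|n|}\|\psi\|_n$, and define $X'_\eta$ in the same way with $H^{2-r}$.

\begin{lemma}\label{iso}
There are $\eta>0$ and $\C^3$-valued linear maps $\Pi$, smooth in $\nu$, such that $\Pi E=I$, $\Pi\cR=\cR\Pi$, and
\[
(L-\mu,\Pi):X_{\eta'}\to X'_{\eta'}\times\C^3
\]
is an isomorphism for $\eta'\in\{\eta,3\eta,5\eta\}$ and all small $\nu\ge0$.
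\end{lemma}

\begin{proof}
By (A1) and (A2), $(L(k)-\mu_0)^{-1}$ is meromorphic in a strip $|\Im k|\le6\eta$, with poles only at $k_0$ and $k_1$ modulo $2\pi$. The Floquet transform therefore gives bounded inverses
\[
K_\pm:e^{\pm6\eta x_1}H^{2-r}\to e^{\pm6\eta x_1}H^2
\]
of $L-\mu_0$. If $f$ has compact support in $x_1$, then $K_+f-K_-f$ is a sum of residues and lies in the range of $E|_{\nu=0}$. Thus $K_+f$ decays like $e^{6\eta x_1}$ to the left of the support and grows at most linearly to the right. For $K_-f$ the two sides are exchanged.

Split $f\in X'_{\eta'}$ into pieces supported in the strips $|x_1-n|<1$. Apply $K_+$ to the pieces with $n\ge0$ and $K_-$ to the others. The sum converges locally and belongs to $X_{\eta'}$, so $L-\mu_0$ is onto. Let $\chi(x_1)$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. If $\psi\in X_{\eta'}$ is in the kernel, then $\chi\psi=K_+[L,\chi]\psi$ and $(\chi-1)\psi=K_-[L,\chi]\psi$. Hence $\psi$ is in the range of $E|_{\nu=0}$.

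Choose $\Pi_0$, given by three compactly supported test functions, with $\Pi_0E|_{\nu=0}=I$. Replace it by $\frac12(\Pi_0+\cR\Pi_0\cR)$ and put $\Pi=(\Pi_0E)^{-1}\Pi_0$. The assertion holds at $\nu=0$, and hence for small $\nu$.
\end{proof}

We write $\cK f$ for the solution of $(L-\mu)\psi=f$, $\Pi\psi=0$.

\subsection{The flux}

With $\chi$ as above, define the Hermitian form $J(\phi,\psi)=\la\phi,i[L,\chi]\psi\ra$. The function $\chi_*=\chi-\tau^{-1}\chi$ has compact support in $x_1$, and its integer translates sum to one. Integration by parts gives
\begin{equation}\label{green}
J(\tau\phi,\tau\psi)-J(\phi,\psi)=i\la\chi_*\phi,(L-\mu)\psi\ra-i\la(L-\mu)\phi,\chi_*\psi\ra .
\end{equation}
Take $\phi=\Phi_j(k)$ and $\psi=\Phi_j(k')$ with $k,k'$ real, and let $k'\to k$. After analytic continuation we obtain $J(\Phi_j(\bar k),\Phi_j(k))=\lambda_j'(k)$. By \eqref{green}, $J$ is invariant under $\tau$ on the kernel of $L-\mu$. Therefore
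\begin{equation}\label{J}
\begin{gathered}
J(\Phi_\pm,\Phi_\pm)=J(\Phi_\pm,e_3)=0,\\
J(\Phi_-,\Phi_+)=-i\nu\lambda''+O(\nu^2),\qquad J(e_3,e_3)=\lambda_1'(k(\nu)).
\end{gathered}
\end{equation}
In particular $J(e_1,Ez)=-\frac i2\lambda''z_2$ at $\nu=0$.

\section{Solitons embedded in an edge band}\label{smain}

\begin{theo}\label{main}
Let $\mu_0$ be an embedded band edge with $g\lambda''>0$. There are $\mu_n\to\mu_0$ with $\lambda''(\mu_0-\mu_n)>0$ such that \eqref{gen} has a soliton $\psi_n$ at $\mu=\mu_n$. Moreover $\sup|\psi_n|\le C|\mu_n-\mu_0|^{1/2}$.
\end{theo}

Each $\mu_n$ is interior to the band $\lambda_1$. Multiplying $\psi$ by a constant, we may assume $g=\lambda''$.

\subsection{Reduction to a reversible map}

For $Z=(u,v,b)\in\C^3$ put $\cR Z=(\bar v,\bar u,\bar b)$ and
\[
M=\diag(e^\nu,e^{-\nu},e^{i\vartheta(\nu)}),\qquad f(Z)=|u+v|^2(u+v)\,(-1,1,0).
\]

\begin{prop}\label{red}
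For small $\nu>0$ there is a homeomorphism $F$ of $\C^3$, continuous in $\nu$, with the following properties. The constants do not depend on $\nu$.
\begin{enumerate}
\item[(a)] $F$ commutes with multiplication by unit complex numbers, and $\cR F\cR=F^{-1}$.
\item[(b)] $F(Z)=MZ+\nu f(Z)+\nu^{3/2}\tilde f(Z)$, where $\tilde f(0)=0$ and
\[
|\tilde f(Z)-\tilde f(Z')|\le C(|Z|+|Z'|)^2|Z-Z'|\qquad\text{for }|Z|,|Z'|\le2 .
\]
\item[(c)] If $|Z|\le2$ and $F^{-n}Z\to0$ as $n\to\infty$, then
\[
\bigl|2\lambda''\Im(u\bar v)+\lambda_1'(k(\nu))|b|^2\bigr|\le C\nu\bigl(|u||v|+|Z|^4\bigr).
\]
\item[(d)] A nonzero orbit that stays in $|Z|\le2$ and decays exponentially in both directions gives a soliton of \eqref{gen} with $\sup|\psi|\le C\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi_n(x_1)=\chi_0(x_1-n)$ be a smooth partition of unity, with $\chi_0$ even and supported in $(-1,1)$. Let $\theta$ be a real Lipschitz function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
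\[
\tilde N(\psi)=\sum_n\theta(\|\psi\|_n/\rho)\,\chi_nN(\psi).
\]
Since $H^2$ is an algebra, $\tilde N$ has Lipschitz constant $O(\rho^2)$ on $X_\eta$. Fix $\rho$ small. For each $z\in\C^3$ the equation
\[
\Psi(z)=Ez+\cK\tilde N(\Psi(z))
\]
has a unique solution in $X_\eta$, Lipschitz in $z$ and continuous in $\nu$. It is the only solution of $(L-\mu)\psi=\tilde N(\psi)$ in $X_\eta$ with $\Pi\psi=z$. Define $F(z)=e^{-i\xi}\Pi\tau\Psi(z)$. The map $\tilde N$ commutes with $\tau$, with $\cR$ and with phase rotations. Uniqueness therefore gives $\Psi(F(z))=e^{-i\xi}\tau\Psi(z)$, the invertibility of $F$, and (a).

On the ball $|z|\le s$, the map $\Psi(z)-Ez$ has Lipschitz constant $O(s^2)$ with values in $X_{3\eta}$. The $n$th term of $\tilde N-N$ vanishes unless $\|\psi\|_n\ge\rho$. Consequently $\tilde N(\Psi(z))-N(Ez)$ has Lipschitz constant $O(s^4)$ with values in $X'_{5\eta}$. So $F$ is the sum of its linear part, the cubic polynomial
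\[
F_3(z)=e^{-i\xi}\Pi\tau\cK N(Ez),
\]
and a remainder with Lipschitz constant $O(s^4)$.

We need one coefficient of $F_3$. At $\nu=0$ let $\phi=\cK N(e_1)$. Then $e^{-ik_0}\tau\phi-\phi$ lies in the kernel of $L-\mu_0$, so it equals $EF_3(1,0,0)$. By \eqref{green}, its flux against $e_1$ is $ig$. Hence the second component of $F_3(z_1,0,0)$ is $-2|z_1|^2z_1$. Now change coordinates by
\[
z=\bigl(\nu(u+v),\ \nu^2(u-v),\ \nu^{3/2}b\bigr),\qquad\text{so that}\qquad Ez=\nu u\Phi_++\nu v\Phi_-+\nu^{3/2}be_3 .
\]
The linear part becomes $M$, and the coefficient just computed gives $\nu f$. Every other term carries a factor $\nu^{3/2}$ or smaller. This proves (b).

Since $\tilde N(\psi)$ is a Hermitian matrix times $\psi$, \eqref{green} shows that $J(\Psi(z),\Psi(z))$ is invariant under $F$. It therefore vanishes under the hypothesis of (c). It also equals $J(Ez,Ez)+O(|z|^4)$. Inserting \eqref{J} and dividing by $\nu^3$ gives (c).

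In (d), the function $\psi=\Psi(z)$ satisfies $\|\psi\|_n\le C\nu|F^nZ|<\rho$. It therefore solves \eqref{gen}, is smooth, and decays exponentially in $x_1$. By (A1), we have $\|\phi\|_{H^r}\le C\|(L-\mu_0)\phi\|_{L^2}$ for all $\phi$ supported in $|x_2|>R$, if $R$ is large. Otherwise the Floquet transform would give a Weyl sequence for some $L(k)$. Apply this estimate to $\psi$ times a cutoff and an even, bounded, smooth truncation of $e^{a|x_2|}$. For small $a$ and $\nu$, the commutator with the weight, the term $\mu-\mu_0$ and the nonlinearity can be absorbed. Thus $e^{a|x_2|}\psi\in L^2$. The Cauchy--Schwarz inequality and elliptic regularity give exponential decay in $|x|$.
\end{proof}

\subsection{The unstable curve}

The limiting equation $\dot Z=(u,-v,0)+f(Z)$ has the solution
\[
\zeta_0(t)=\tfrac12\sech^2t\;(e^{-t},e^t,0),
\]
for which $u+v=\sech t$.

\begin{lemma}\label{curve}
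There are curves $\zeta_\nu:\R\to\C^3$, jointly continuous in $t$ and $\nu>0$, with $F(\zeta_\nu(t))=\zeta_\nu(t+\nu)$. For each $T$ and all sufficiently small $\nu$, the curve $\zeta_\nu$ is Lipschitz on $t\le T$, and there
\[
|\zeta_\nu-\zeta_0|+|\dot\zeta_\nu-\dot\zeta_0|\le C_T\nu^{1/2}e^{3t}\quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
Consider the equation
\[
\zeta(t)=(2e^t,0,0)+\sum_{j\ge1}M^{j-1}(\nu f+\nu^{3/2}\tilde f)(\zeta(t-j\nu)).
\]
Since $\|M\|=e^\nu$, it is a contraction on the set $|\zeta|\le3e^t$, $t\le-T_0$, for some $T_0$ independent of $\nu$. Extend the solution to all $t$ by iterating $F$.

The sum is a Riemann sum for Duhamel's formula, so $\zeta_0$ satisfies the same equation up to an error $O(\nu^{1/2}e^{3t})$. Hence $d(t)=e^{-t}|\zeta_\nu-\zeta_0|$ obeys
\[
d(t)\le C\nu^{1/2}e^{2t}+C\nu\sum_{j\ge1}e^{2(t-j\nu)}d(t-j\nu)
\]
as long as the earlier iterates lie in $|Z|\le2$. The discrete Gronwall inequality gives the bound on $\zeta_\nu-\zeta_0$ and shows that they do. The same inequality for difference quotients gives $|\dot\zeta_\nu|\le C_Te^t$. We may then differentiate the equation almost everywhere, and one more application bounds $\dot\zeta_\nu-\dot\zeta_0$.
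\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that no $\nu\in(0,\bar\nu]$ admits an orbit as in Proposition \ref{red}(d). We are free to decrease $\bar\nu$, and it suffices to reach a contradiction. Below, $o(1)$ refers to $\nu\to0$.

Put $Y(Z)=|u|^2-|v|^2$, so that $Y(\zeta_0(t))=-\sech^2t\tanh t$. By Lemma \ref{curve}, $Y(\zeta_\nu(t))$ is strictly decreasing on $[-\frac12,\frac12]$. It has one zero $t_\nu=o(1)$ there, which is continuous in $\nu$. Define
\[
Z(s,\nu)=\zeta_\nu(t_\nu+s\nu),\qquad(s,\nu)\in S=\R\times(0,\bar\nu].
\]
Thus $F$ acts by $s\mapsto s+1$. If $\cR$ fixes a phase rotation of $Z(s,\nu)$, the forward orbit is the reflection of the backward orbit. At all points considered below the backward orbit stays in $|Z|\le2$, so this is excluded by our assumption.

\medskip\noindent\emph{Step 1: the first hump.}
At $s=0$ we have $|u|=|v|$ and $u,v=\frac12+o(1)$. Multiply the orbit $Z(j,\nu)$, $j\in\Z$, by a phase $1+o(1)$, continuous in $\nu$, to get an orbit $Z_j=(u_j,v_j,b_j)$ with $u_0=\bar v_0$. Then
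\begin{equation}\label{beta0}
Z_0-\cR Z_0=(0,0,2i\beta_0),\qquad\beta_0=\Im b_0 .
\end{equation}
By our assumption $\beta_0(\nu)\ne0$, so it has constant sign. We use no other information about it.

\medskip\noindent\emph{Step 2: the passage near the origin.}
At points of the unstable curve with $|Z|\le2$, Proposition \ref{red}(c) gives $|b|\le C(|u|+|v|)$. If also $Y\le0$, then $0<|Z|\le C|v|$. By Proposition \ref{red}(b) there is therefore $\delta_0>0$ such that, if in addition $|v|\le\delta_0$, the next iterate $Z'=(u',v',b')$ satisfies
\begin{equation}\label{pass}
|Z'|\le2,\qquad|v'|\le e^{-3\nu/4}|v|,\qquad Y(Z')>Y(Z).
\end{equation}
Fix $T_1>2$ with $|\zeta_0(t)|<\delta_0/2$ for $t\ge T_1-1$, and let
\[
\cO=\{(s,\nu)\in S:\ Y(Z(s-j,\nu))<0\text{ for all integers }j\ge0\text{ with }(s-j)\nu\ge T_1\}.
\]
This set is open, because $Y<0$ when $s\nu$ is near $T_1$. It contains $\{s\nu<T_1\}$ and is invariant under $s\mapsto s-1$. By Lemma \ref{curve}, $s\nu\to\infty$ on $\partial\cO$ as $\nu\to0$.

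The set $\cO$ is bounded to the right when $\nu$ stays in a compact interval. Otherwise a limit of its points, with $s$ taken modulo $1$, would give an orbit on which $Y\le0$ for all $s\nu\ge T_1$. By \eqref{pass} this orbit would be as in Proposition \ref{red}(d).

At a point of $\partial\cO$ the inequalities defining $\cO$ hold weakly. Since $Y$ increases strictly along the orbit, only the one with $j=0$ can be an equality, and it must be one. Thus $|u|=|v|\ne0$ on $\partial\cO$. Let $\varsigma=-\operatorname{sgn}(\lambda''\lambda_1'(k_1))$. Proposition \ref{red}(c) gives $\varsigma\Im(u\bar v)\ge-C\nu|v|^2$, so on $\partial\cO$ we can write
\[
u/v=e^{i\varsigma\varphi},\qquad-C\nu\le\varphi\le\pi+C\nu,
\]
with $\varphi$ continuous. Define
\[
\beta=b\,\frac{\bar v}{|v|}\,e^{-i\varsigma\varphi/2}.
\]
A phase rotation of $Z$ equals $(|v|e^{i\varsigma\varphi/2},|v|e^{-i\varsigma\varphi/2},\beta)$, and $\cR$ fixes this point when $\beta$ is real. Hence
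\begin{equation}\label{imbeta}
\Im\beta\ne0\quad\text{on }\partial\cO .
\end{equation}

\medskip\noindent\emph{Step 3: the phase of the radiation.}
Let $(n,\nu)\in\partial\cO$ with $n\in\Z$. We claim that, uniformly in such $n$,
\begin{equation}\label{phase}
v_n=2e^{-n\nu}(1+o(1)),\qquad b_n=2i\beta_0e^{in\vartheta(\nu)}(1+o(1)).
\end{equation}
By \eqref{pass}, $|Z_j|\le Ce^{-3j\nu/4}$ for $0\le j\le n$. Summing the equation for $v$ gives
\[
e^{n\nu}v_n=e^{j\nu}v_j+O(e^{-5j\nu/4}).
\]
Let $\nu\to0$ with $j\nu\to T$, use Lemma \ref{curve}, and then let $T\to\infty$. This proves the first claim.

For the second, compare $Z_j$ with the orbit $\tilde Z_j=\cR Z_{-j}$. By Lemma \ref{curve},
\[
|\tilde Z_j|\le Ce^{-j\nu},\qquad|\tilde u_j|+|\tilde b_j|\le Ce^{-3j\nu}\qquad(j\ge0).
\]
The difference $w_j=Z_j-\tilde Z_j$ starts from \eqref{beta0} and satisfies
\[
|w_{j+1}|\le e^\nu(1+C\nu e^{-3j\nu/2})|w_j|.
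\]
Hence $|w_j|\le C|\beta_0|e^{j\nu}$ for $j\le n$. Since $f$ has no third component,
\[
|b_n-\tilde b_n-2i\beta_0e^{in\vartheta}|\le C\nu^{3/2}\sum_{j<n}e^{-3j\nu/2}|\beta_0|e^{j\nu}\le C\nu^{1/2}|\beta_0|.
\]
Finally, $|u_n|=|v_n|$ gives $|w_n|\ge|u_n|-|\tilde u_n|\ge e^{-n\nu}$ for small $\nu$. So $|\beta_0|\ge C^{-1}e^{-2n\nu}$, and $\tilde b_n=o(\beta_0)$. This proves \eqref{phase}. It follows that
\begin{equation}\label{arg}
\arg\beta(n,\nu)=\arg(i\beta_0)+n\vartheta(\nu)-\varsigma\varphi/2+o(1)\pmod{2\pi}.
\end{equation}

\medskip\noindent\emph{Step 4: a connected piece of the boundary.}
Let $\cV$ be the component of $\cO$ that contains $\{s\nu<T_1\}$. Let $\cU$ be the component of $S\setminus\overline\cV$ that contains $(s,\nu)$ for each $\nu$ and all large $s$. The sets $\overline\cU$ and $S\setminus\cU$ are closed and connected, and they cover $S$. The convex set $S$ is unicoherent \cite[\S57]{Ku}, which means that two such sets have connected intersection. So $\partial\cU$ is connected. As $\partial\cU\subset\partial\cV\subset\partial\cO$, \eqref{imbeta} shows that $\Im\beta$ has constant sign on $\partial\cU$.

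The shift $s\mapsto s-1$ maps $\cV$ into itself, so $s\mapsto s+1$ maps $\cU$ into itself. For large integers $n$ put
\[
\nu_n=\inf\{\nu:(n,\nu)\in\cU\}.
\]
Then $\nu_n\ge T_1/n$, $(n,\nu_n)\in\partial\cU$, and $\nu_n$ decreases to $0$. In \eqref{arg}, $\arg\beta$ lies in a fixed half circle and $\varphi/2$ lies in $[0,\pi/2]$ up to $o(1)$. Hence the distance from $e^{in\vartheta(\nu_n)}$ to a fixed closed arc of length $3\pi/2$ tends to zero.

By (A3) there is $q$ such that the points $e^{ij\vartheta(0)}$, $0\le j\le q$, leave no gap longer than $2\pi/5$ on the circle. Since $\sum_n(\nu_n-\nu_{n+q})<\infty$, we have $n(\nu_n-\nu_{n+q})\to0$ along a subsequence. Along it,
\[
(n+j)\,\vartheta(\nu_{n+j})=n\vartheta(\nu_n)+j\vartheta(0)+o(1),\qquad0\le j\le q .
\]
So a rotated copy of these points lies in an arc of length $3\pi/2$. This is impossible, because $2\pi/5<\pi/2$. \qed

\section{Edge solitons of Maxwell's equations}\label{smax}

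\subsection{The modulated honeycomb medium}

Let $\Lambda=\Z(1,0)+\Z(\frac12,\frac{\sqrt3}2)$ and $K=(\frac{4\pi}3,0)$. Let $a>0$, $\epsilon>0$ and $h$ be smooth, real, $\Lambda$-periodic functions that are invariant under rotation by $2\pi/3$ and even in each variable. In \eqref{maxwell} take
\[
A=a(x)I+\delta\kappa(\delta x_2)h(x)\sigma_2 ,
\]
where $\kappa$ is real and odd, $\kappa'$ is a Schwartz function, and $\kappa(+\infty)=1$. This is the magneto-optic modulation of \cite{HHZ} along a zigzag edge. With $\psi=\omega\sqrt\epsilon\,U$, equation \eqref{maxwell} becomes \eqref{gen} with
\[
L^\delta=-\epsilon^{-1/2}\nabla\cdot A\nabla\epsilon^{-1/2},\qquad\mu=\omega^2,\qquad N(\psi)=\sigma\epsilon^{-2}|\psi|^2\psi .
\]
Both $L^\delta$ and $N$ commute with $\cR$ and with the mirror $x_2\mapsto-x_2$. Put $L'=-\epsilon^{-1/2}\nabla\cdot h\sigma_2\nabla\epsilon^{-1/2}$. We assume the following.

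\begin{enumerate}
\item[(M1)] $L^0$ has a Dirac point $(K,E_D)$ of slope $C_D>0$. Its eigenspace has an orthonormal basis $\varphi_1$, $\varphi_2=\overline{\varphi_1(-\,\cdot)}$, on which the rotation acts by $e^{\pm2\pi i/3}$.
\item[(M2)] (No-fold condition.) $E_D$ is a Bloch eigenvalue of $L^0$ only at $\pm K$, modulo the dual lattice.
\item[(M3)] $\theta_\sharp=\la\varphi_1,L'\varphi_1\ra\ne0$, the inner product being taken over a cell.
\item[(M4)] For $B=C_D\partial_y+|\theta_\sharp|\kappa(y)$, the operator $B^*B$ has an eigenvalue in $(0,\theta_\sharp^2)$.
\end{enumerate}

Hypotheses (M1)--(M3) are standard \cite{LWZ,DW}, and all four can be met. The first two hold for $-\Delta$ plus a honeycomb of deep radial wells \cite{FLW}. If $\phi>0$ is the periodic ground state of that operator, then $a=\epsilon=\phi^2$ makes $L^0$ equal to it up to an additive constant. Next, $\theta_\sharp$ is twice the integral of $h$ against the Jacobian of $\epsilon^{-1/2}\varphi_1$. By ellipticity and rotation symmetry, the leading Taylor term of this function at $0$ is a multiple of $(x_1\pm ix_2)^n$ with $n\ge1$. So (M3) holds for any nonzero $h\ge0$ supported close to $\Lambda$. Finally, (M4) holds for $\kappa=\tanh(y/\ell)$ with $\ell>C_D/|\theta_\sharp|$.

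Write $0=E_0^2<E_1^2<\cdots$ for the eigenvalues of $B^*B$ below $\theta_\sharp^2$, with $E_j\ge0$.

\begin{theo}\label{thmax}
Assume (M1)--(M4) and $\sigma\ne0$. For every sufficiently small $\delta>0$, equation \eqref{maxwell} has solitons at infinitely many frequencies $\omega_n$. The numbers $\omega_n^2$ converge to a limit $E_D+\delta(E_1\operatorname{sgn}\sigma+o(1))$, where $o(1)\to0$ as $\delta\to0$. The solitons are even in $x_2$, and each $\omega_n^2$ is interior to a chiral band of even edge states.
\end{theo}

\subsection{The edge spectrum}

In the basis $\varphi_1,\varphi_2$, let $V_j$ be the matrix of $i[L^0,x_j]$ and $\Theta$ that of $L'$. The rotation and the symmetry $\psi\mapsto\overline{\psi(-\,\cdot)}$ show that $V_1,V_2$ are off-diagonal and $\Theta=\theta_\sharp\sigma_3$. By (M1), $V_1/C_D$, $V_2/C_D$ and $\Theta/\theta_\sharp$ are anticommuting Hermitian involutions. The matrix of the mirror commutes with $V_1$ and anticommutes with $V_2$, so it is $\pm V_1/C_D$. On $L^2(\R;\C^2)$ put
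\[
\cD(\xi)=\xi V_1-iV_2\partial_y+\kappa(y)\Theta ,
\]
and let the mirror act by this matrix together with $y\mapsto-y$.

\begin{lemma}\label{twoscale}
Let $T(\xi)=\delta^{-1}(L^\delta(\frac{4\pi}3+\delta\xi)-E_D)$. As $\delta\to0$, the spectrum of $T(\xi)$ in $(-|\theta_\sharp|,|\theta_\sharp|)$ converges to that of $\cD(\xi)$, with multiplicity and mirror parity. The convergence is locally uniform in $\xi$ and in the energy, and simple eigenvalues converge together with their $\xi$-derivatives.
\end{lemma}

\begin{proof}
For $p$ near $K$, project $e^{i(p-K)\cdot x}\varphi_j$ onto the two Dirac bands and orthonormalize symmetrically. Call the result $\varphi_j(p)$. Let $P$ be the Fourier cutoff to $|q|\le\delta^{-1/3}$ on $L^2(\R;\C^2)$. On its range define
\[
\cJ\alpha=C\delta^{1/2}\sum_j\int\hat\alpha_j(q)\,\varphi_j\bigl(K+\delta(\xi,q)\bigr)\,dq .
\]
With the right constant $C$, $\cJ$ is an isometry into $L^2(\Sigma)$. It is uniformly bounded into $H^2(\Sigma)$ and intertwines the mirrors, and its range is invariant under $L^0$. Taylor expansion at $K$ gives
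\[
\delta^{-1}\cJ^*(L^0-E_D)\cJ=P(\xi V_1-iV_2\partial_y)P+O(\delta^{1/3}).
\]
By (M1) and (M2), on the orthogonal complement of the range, $(L^0-E_D)^{-1}$ is $O(\delta^{-2/3})$ from $L^2$ to $H^2$.

Next, $\delta^{-1}(L^\delta-L^0)=\kappa(\delta x_2)L'+O(\delta)$ from $H^2$ to $L^2$. Also $\cJ\alpha$ equals a constant times $\delta^{1/2}e^{i\delta\xi x_1}\sum_j\alpha_j(\delta x_2)\varphi_j$, up to $O(\delta^{2/3})\|\alpha\|$ in $H^2$. Expand $\int_0^1\bar\varphi_iL'\varphi_j\,dx_1$ in a Fourier series in $x_2$. The nonconstant modes contribute $O(\delta)$ to $\cJ^*\kappa L'\cJ$, because $\hat\kappa$ decays rapidly away from $0$ and $\hat\alpha$ is supported in $|q|\le\delta^{-1/3}$.

Thus the block of $T$ on the range of $\cJ$ is $P\cD P+O(\delta^{1/3})$. The off-diagonal blocks are $O(1)$, and the remaining block has an inverse of norm $O(\delta^{1/3})$. Schur's formula gives
\[
(T-i)^{-1}=\cJ(P\cD P-i)^{-1}\cJ^*+O(\delta^{1/3}).
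\]
In the same way $(\cD-i)^{-1}=P(P\cD P-i)^{-1}P+O(\delta^{1/3})$. These identities hold in each parity class and give the convergence of spectra.

After conjugation by $e^{i\delta\xi x_1}$, the operator $T(\xi)$ is a polynomial in $\xi-\xi_0$. Its nonconstant coefficients are bounded relative to $T(\xi_0)$, uniformly in $\delta$. Isolated simple eigenvalues therefore extend holomorphically and boundedly to a fixed complex neighbourhood of $\xi_0$. Vitali's theorem gives the convergence of derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmax}]
Let $\sigma>0$; for $\sigma<0$ replace $E_1$ by $-E_1$ below. In a suitable basis,
\[
\cD(\xi)=\begin{pmatrix}\pm C_D\xi&B^*\\B&\mp C_D\xi\end{pmatrix}.
\]
Its eigenvalues are simple. They are the chiral branch $\pm C_D\xi$, with one fixed sign, and the massive branches $\pm(C_D^2\xi^2+E_j^2)^{1/2}$, $j\ge1$. The $j$th eigenfunction of $B^*B$ has parity $(-1)^j$. Hence the chiral branch and the first massive branch have opposite mirror parities.

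Complex conjugation sends $k$ to $-k$ and $h$ to $-h$, and it commutes with the mirror. So at $k=-\frac{4\pi}3+\delta\xi$ the limiting operator is
\[
-\xi V_1-iV_2\partial_y-\kappa\Theta=C_D^{-2}V_2\cD(\xi)V_2 .
\]
Since $V_2$ anticommutes with the mirror, this valley has the same branches with the parities exchanged. Among even functions, one valley therefore contains the chiral branch and the other the first massive branch.

If $k$ is at distance at least $\Xi\delta$ from $\pm\frac{4\pi}3$ modulo $2\pi$, then $(L^0(k)-E_D)^{-1}$ is $O(1/(\Xi\delta))$ from $L^2$ to $H^2$. For $\Xi$ large, $L^\delta(k)$ then has no spectrum within $\delta|\theta_\sharp|$ of $E_D$.

Restrict to even functions. By Lemma \ref{twoscale}, the first massive branch has a nondegenerate minimum $\mu_0=E_D+\delta(E_1+o(1))$. This level meets the spectrum at exactly one other point, which lies on the chiral branch and is transversal. So (A1) and (A2) hold. Modulo $2\pi$,
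\[
k_1-k_0=\pm\tfrac{2\pi}3\pm\delta\bigl(E_1/C_D+o(1)\bigr)
\]
for some choice of the two signs, which gives (A3) for small $\delta$. Finally $g$ has the sign of $\sigma$, and Theorem \ref{main} applies.
\end{proof}

\section{Analysis of the envelope equation}\label{sdirac}

Let $m$ and $V$ be smooth and bounded with all their derivatives, with $V$ real symmetric and $V(\pm\infty)=0$. We write spinors as $(u,w)$ in the basis $(1,\pm1)/\sqrt2$, and put $B=\partial_2+m$. At wave number $k$ along the edge, $H$ becomes
\[
H(k)=\begin{pmatrix}k&B^*\\B&-k\end{pmatrix}+V .
\]
Its essential spectrum is $|E|\ge\sqrt{1+k^2}$, and its eigenvalues in the gap are simple.

\subsection{Travelling solitons on general walls}

\begin{theo}\label{thdirac}
Let $p_1>0$ and $p_2\ge0$.
\begin{enumerate}
\item[(a)] Let $\mu_0^2+c^2<1$. Suppose that the line $E=\mu_0+ck$ meets the spectrum of the family $H(k)$ at exactly two points. Suppose that one is a transversal crossing and the other a tangency with a branch satisfying $E''>0$. Then \eqref{travel} has solitons at a sequence $\mu_n\uparrow\mu_0$.
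\item[(b)] Let $V=0$, and suppose that $B^*B$ has eigenvalues in $(0,1)$, the least being $E_1^2$. Then (a) applies for every $|c|<1$, with $\mu_0=E_1\sqrt{1-c^2}$.
\item[(c)] Let $m=\tanh$ and $V=\frac\varepsilon2(1+\sigma_1)\sech x_2\tanh x_2$ with $\varepsilon\ne0$. Put $c_*=(27-2\varepsilon^2)/(27+2\varepsilon^2)$. Then (a) applies for all $c>c_*$ close to $c_*$, and the tangency lies on the chiral branch.
\end{enumerate}
\end{theo}

\begin{proof}
(a) The operator $L=H-cD_1$ is elliptic and commutes with $\cR$. Regard it as periodic in $x_1$ with a period $\ell$ for which $\ell(k_1-k_0)/2\pi$ is irrational, and rescale. Its fibres are direct sums of the operators $H(k)-ck$ over cosets of $2\pi\Z/\ell$, and $\|(H(k)-ck-\mu_0)^{-1}\|=O(1/|k|)$ for large $|k|$. So (A1)--(A3) hold. Since $g>0$, Theorem \ref{main} applies.

(b) The branches are $E=k$ and $E=\pm(k^2+E_j^2)^{1/2}$, $j\ge1$. The line is tangent to $(k^2+E_1^2)^{1/2}$, crosses $E=k$ once, and meets no other branch.

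(c) Put $t=E+k$. For $t\ne0$, eliminating $w$ turns the eigenvalue problem into
\[
(B^*B+\varepsilon t\sech\tanh)u=t(E-k)u .
\]
Define $a\ge1$ and $b$ by $b^2=(a-1)(a+2)$ and $\varepsilon t=b(2a+1)$. With $W=a\tanh+b\sech$, the operator on the left equals $(-\partial+W)(\partial+W)+1-a^2$; this is the Scarf factorization \cite{CKS}. The bottom of its spectrum is the eigenvalue
\[
1-a^2=-\varepsilon^2t^2\varrho(a),\qquad\varrho(a)=\frac{a+1}{(a+2)(2a+1)^2}.
\]
Here $\varrho(1)=2/27$, $\varrho'<0$, and $a-1=\varepsilon^2t^2/27+O(t^4)$. The chiral branch is therefore the odd curve
\[
E-k=-\tfrac2{27}\varepsilon^2t+C_\varepsilon t^3+O(t^5),\qquad C_\varepsilon>0 .
\]
Its tangent at the origin is $E=c_*k$. At the other points of this line, $t(E-k)$ lies strictly below $1-a^2$, so the line meets the spectrum only at the origin. By compactness, nearby lines meet the spectrum only near the origin, where it consists of this one curve. For $c$ slightly above $c_*$ there are two tangent lines of slope $c$, at points of opposite nonzero curvature. Each crosses the curve at exactly one further point, transversally. We take the one with $E''>0$.
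\end{proof}

\subsection{Fully localized modes on the $\tanh$ wall}

The $\tanh$ wall binds no massive mode, so Theorem \ref{thdirac} does not apply when $V=0$. Its lumps have a different origin. Call $(u,w)$ \emph{symmetric} if $u$ is odd and $w$ is even in $x_2$. Such functions are orthogonal to the edge states $(\sech x_2,0)$.

\begin{theo}\label{thlump}
Let $m=\tanh$, $V=0$, $p_1>0$ and $0\le p_2\le3p_1$. For every $|c|<1$ and every $0<\mu<\sqrt{1-c^2}$, equation \eqref{travel} has a symmetric soliton.
\end{theo}

The coefficients derived in \cite{HHZ} satisfy $0\le p_2/p_1\le2$, by the Cauchy--Schwarz inequality. The map $\psi\mapsto\sigma_1\bar\psi$ reverses the signs of $\mu,p_1,p_2$, so it gives the corresponding result for $p_1<0$.

We have $\gamma(\psi)\psi=\frac14\nabla G(\psi)$, where
\[
G=p_1(|\psi_1|^4+|\psi_2|^4)+2p_2|\psi_1|^2|\psi_2|^2
\]
in the original components. Under our assumptions $G$ is convex. Let $s=\sqrt{1-c^2}$ and, in the basis $(u,w)$, let $P=\diag(\rho,\rho^{-1})$ with $\rho^2=(1+c)/s$. Substitute
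\[
\psi=e^{i\mu cx_1/s^2}P\tilde\psi(x_1/s,x_2)
\]
and multiply the equation by $P$. This replaces $c$ by $0$, $\mu$ by $\mu/s$, and $G$ by $G(P\,\cdot)$. So it suffices to solve
\begin{equation}\label{lump}
(H-\mu)\psi=N(\psi):=\tfrac14\nabla G(\psi),\qquad0<\mu<1 .
\end{equation}
Here $G$ is a positive, convex, homogeneous quartic, invariant under phase rotations and under $u\mapsto-u$.

We identify symmetric functions with their restrictions to $\{x_2>0\}$ and integrate them over this half-plane. We have $BB^*=-\partial_2^2+1$, and $B^*B=-\partial_2^2+1-2\sech^2$ is at least $1$ on odd functions. Hence $H^2\ge1$ on symmetric functions. There the resolvent $(H-\mu)^{-1}$ maps $H^{-1/2}$ to $H^{1/2}$, and so $L^{4/3}$ to $L^4$. Give $L^4$ the norm $\|\psi\|_G=(\int G(\psi))^{1/4}$ and $L^{4/3}$ the dual norm $\|\cdot\|_*$. Define
\[
Q(f)=\la f,(H-\mu)^{-1}f\ra,\qquad\bar Q=\sup_{\|f\|_*\le1}Q(f)\in(0,\infty).
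\]
A direct computation shows that, for symmetric $\phi\in H^1$,
\begin{equation}\label{Qid}
(H-\mu)\phi=f+r\quad\Longrightarrow\quad Q(f)=\Re\la f-r,\phi\ra+Q(r).
\end{equation}

Let $H_0$ and $H_\infty$ denote $H$ with $m\equiv0$ and $m\equiv1$. Put $\nu=\sqrt{1-\mu^2}$ and $\nu_k=\sqrt{\nu^2+k^2}$.

We record the regularity of solutions. Write $N(\psi)$ as a matrix of size $O(|\psi|^2)$ times $\psi$, and split this matrix into a bounded part and a part that is small in $L^2$. Then $(H_0+i)^{-1}$ times the small part is a contraction on $L^4$ and on $L^4\cap L^q$, for any given $q\in(4,\infty)$. So every $L^4$ solution, for any of the three masses, lies in all these spaces. It is therefore smooth and tends to zero at infinity. Symmetric solutions of \eqref{lump} then decay exponentially, by conjugating the invertible operator $H-\mu$ with bounded radial exponential weights. For $H_\infty$, the kernel of the resolvent gives
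\[
|\psi|+|\nabla\psi|\le C_\rho e^{-\rho|x|}\qquad\text{for all }\rho<\nu .
\]

\begin{lemma}\label{rellich}
Let $\psi\in L^4$ be a nonzero solution of $(H_\infty-\mu)\psi=f$ with $f=N(\psi)=(f_1,f_2)$. Then the analytic function
\[
\mathcal F(k)=(1+\nu_k)\hat f_1(k,-i\nu_k)+(\mu-k)\hat f_2(k,-i\nu_k)
\]
does not vanish identically near $k=0$.
\end{lemma}

\begin{proof}
Let $H_\infty(\zeta)$ be the symbol of $H_\infty$. Then
\[
\hat\psi(\zeta)=\frac{(H_\infty(\zeta)+\mu)\hat f(\zeta)}{\zeta\cdot\zeta+\nu^2}.
\]
On the smooth complex curve $\zeta\cdot\zeta=-\nu^2$ the matrix $H_\infty(\zeta)+\mu$ has rank one. At $\zeta=(k,-i\nu_k)$ its second row is $(1+\nu_k,\mu-k)\ne0$. So if $\mathcal F\equiv0$, the numerator vanishes on an arc of the curve.

For $\rho>\nu$, the part of the curve in the tube $|\Im\zeta|<\rho$ is connected and bounded. Suppose that $\psi$ decays at every rate below some $\rho\ge\nu$. Then $\hat f$ is holomorphic in $|\Im\zeta|<3\rho$, and the numerator vanishes on all of the curve there. So $\hat\psi$ is holomorphic in this tube. By the Paley--Wiener theorem and elliptic regularity, $\psi$ decays at every rate below $3\rho$. By induction it decays faster than any exponential.

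We finish with a Carleman estimate in the manner of \cite{KRS}. For $t\ge2$ and real $\xi$, put $\xi_\pm=(\pm\sqrt{t^2-\nu^2},0)$. At $\zeta=\xi+(0,it)$ we have $|\zeta\cdot\zeta+\nu^2|\ge|\xi-\xi_+||\xi-\xi_-|$. Hence
\[
|(H_\infty(\zeta)-\mu)^{-1}|\le C|\xi-\xi_+|^{-1}+C|\xi-\xi_-|^{-1}.
\]
Multipliers in weak $L^2$ map $L^{4/3}$ to $L^4$ \cite[Theorem 1.11]{Ho}. Therefore
\[
\|e^{tx_2}\psi\|_4\le C\bigl\|e^{tx_2}|\psi|^3\bigr\|_{4/3},
\]
uniformly in $t\ge2$. If $\|\psi\|_{L^4(x_2>a)}$ is below a fixed threshold, the region $x_2>a$ can be absorbed, and $\|e^{tx_2}\psi\|_4\le C'e^{ta}$. Letting $t\to\infty$ shows that $\psi=0$ for $x_2>a$. But $\|\psi\|_{L^4(x_2>a)}$ is continuous in $a$ and tends to $0$ as $a\to\infty$. Hence $\psi=0$, a contradiction.
\end{proof}

\begin{prop}\label{strict}
Let $\psi\ne0$ be one of the following:
\begin{enumerate}
\item[(i)] an $L^4$ solution of $(H_\infty-\mu)\psi=N(\psi)$;
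\item[(ii)] an $L^4$ solution of $H_0\psi=N(\psi)$;
\item[(iii)] a symmetric $L^4$ solution of $H_0\psi=N(\psi)$.
\end{enumerate}
Let $I=\int G(\psi)$, taken over the plane in (i) and (ii) and over the half-plane in (iii). Then $I>\bar Q^{-2}$.
\end{prop}

\begin{proof}
Let $f=N(\psi)$, whose dual norm is $I^{3/4}$. It suffices to find a translated, rescaled and truncated copy $\tilde f$ of $f$ with $Q(\tilde f)>I$. These operations do not increase the dual norm, so this gives $\bar Q>I^{-1/2}$.

\emph{Case (i).} Choose $k_*\in(0,\mu)$ with $\nu_{k_*}<3\nu/2$, and choose $\nu'\in(\nu,\nu_{k_*})$. Then $\nu_{k_*}<2\nu'<\min(2,3\nu)$. Let $\chi(x_2)$ be a cutoff equal to $0$ for $x_2\le\frac12$ and to $1$ for $x_2\ge1$. A subscript $d$ denotes translation by $d$ in $x_2$. We take $\tilde f=\chi f_d$ with $d$ large. After a Fourier transform in $x_1$, both $Q(\tilde f)$ and $I=\la f,(H_\infty-\mu)^{-1}f\ra$ are integrals over $k$. We compare them in two regions.

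Let $\psi^>$ and $f^>$ be the parts with $|k|\ge k_*$. The kernel of $(H_\infty(k)-\mu)^{-1}$ is $O(e^{-\nu_k|x_2|})$, so $e^{\nu'|x_2|}\psi^>\in L^2$. Apply \eqref{Qid} to $\phi=\chi\psi^>_d$ and $\chi f^>_d$. The remainder satisfies $|r|\le Ce^{-2x_2}|\psi^>_d|$, and
\[
\|e^{-x_2}\psi^>_d\|_{L^2(x_2>0)}\le Ce^{-\nu'd}.
\]
Thus $Q(\chi f^>_d)=\la f^>,\psi^>\ra+O(e^{-2\nu'd})$.

For $|k|<k_*$, the solution of $(H(k)-\mu)(u,w)=(\tilde f_1,\tilde f_2)$ is given by
\[
(-\partial_2^2+\nu_k^2)w=\mathfrak g:=B\tilde f_1+(\mu-k)\tilde f_2,\qquad u=\frac{B^*w-\tilde f_1}{\mu-k}.
\]
The contribution of this $k$ to $2\pi Q(\tilde f)$ is $(\la\mathfrak g,w\ra-\|\tilde f_1\|^2)/(\mu-k)$. Since $w$ is even, it is obtained from $\mathfrak g$ by the Neumann kernel
\[
\frac{e^{-\nu_k|y-y'|}+e^{-\nu_k(y+y')}}{2\nu_k}.
\]
The same formula computes $I$, with the first term of the kernel alone and with $\mathfrak g^\infty=(\partial_2+1)f_1+(\mu-k)f_2$. Since $m-1=O(e^{-2x_2})$ and $f$ decays at every rate below $3\nu$, we have $\mathfrak g=\mathfrak g^\infty_d+O(e^{-2\nu'd})$ in $L^2$. Moreover,
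\[
\int_0^\infty e^{-\nu_ky}\mathfrak g^\infty_d\,dy=e^{-\nu_kd}\mathcal F(k)+O(e^{-2\nu'd}).
\]
Altogether,
\[
Q(\tilde f)=I+\frac1{2\pi}\int_{|k|<k_*}\frac{e^{-2\nu_kd}|\mathcal F(k)|^2}{2\nu_k(\mu-k)}\,dk+O(e^{-2\nu'd}).
\]
The integrand is nonnegative because $k_*<\mu$. By Lemma \ref{rellich}, for each $\nu''>\nu$ the integral is at least a positive constant times $e^{-2\nu''d}$. Taking $\nu''<\nu'$ and $d$ large gives $Q(\tilde f)>I$.

\emph{Cases (ii) and (iii).} By Borrelli and Frank \cite[Theorem 1.1]{BF}, an $L^4$ solution of $H_0\psi=\mathsf h(\psi)\psi$ with $|\mathsf h(\psi)|\le C|\psi|^2$ satisfies $|\psi|\le C(1+|x|)^{-1}$. Choose a small disc on which $|m|\le\mu/2$. In case (ii) take it inside $\{x_2>0\}$, and in case (iii) centre it on the wall. Let $x_0$ be its centre and $\chi$ a radial cutoff in it, equal to $1$ near $x_0$. Put
\[
\psi_\varepsilon=\varepsilon^{-1/2}\psi\bigl((x-x_0)/\varepsilon\bigr),\qquad\phi=\chi\psi_\varepsilon,\qquad\tilde f=\chi N(\psi_\varepsilon).
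\]
In \eqref{Qid} we have $r=[H_0,\chi]\psi_\varepsilon+(m\sigma_3-\mu)\phi$. The matrix $[H_0,\chi]$ is anti-Hermitian, so it does not contribute to $\Re\la r,\phi\ra$. Therefore
\[
Q(\tilde f)\ge I-C\varepsilon^2+\tfrac\mu2\|\phi\|_2^2-C\|\psi_\varepsilon\|^2_{L^{4/3}(\operatorname{supp}\chi)} .
\]
Now $\varepsilon^{-1}\|\phi\|_2^2\to\|\psi\|_2^2\in(0,\infty]$. The last term is $O(\varepsilon)$ by the decay bound. If $\psi\in L^2$ it is $o(\varepsilon)$, because $\varepsilon^{-1/2}\psi_\varepsilon$ is then bounded in $L^2$ and concentrates at a point. In either case $Q(\tilde f)>I$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlump}]
Ekeland's principle gives a maximizing sequence $f_n$ for $Q$ in the unit ball such that $\phi_n=(H-\mu)^{-1}f_n$ satisfies $\Re\la f-f_n,\phi_n\ra\le o(1)$, uniformly for $\|f\|_*\le1$. Thus $\|\phi_n\|_G\to\bar Q$ and $\la f_n,\phi_n\ra\to\bar Q$. For $\|\eta\|_G\le1$ and small $s>0$,
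\[
\Re\la f_n,\phi_n+s\eta\ra\le\|\phi_n+s\eta\|_G=\|\phi_n\|_G+s\,\frac{\Re\la N(\phi_n),\eta\ra}{\|\phi_n\|_G^3}+O(s^2).
\]
It follows that $f_n-\bar Q^{-3}N(\phi_n)\to0$ in $L^{4/3}$. So $\psi_n=\bar Q^{-3/2}\phi_n$ is symmetric and bounded in $H^{1/2}$, and
\[
(H-\mu)\psi_n-N(\psi_n)\to0\ \text{ in }L^{4/3},\qquad\int_{x_2>0}G(\psi_n)\to\bar Q^{-2}.
\]
The refined Sobolev inequality \cite[Theorem 1.43]{BCD} states that
\[
\|\psi\|_4^2\le C\|\psi\|_{\dot H^{1/2}}\,\sup_{\varepsilon>0}\varepsilon^{1/2}\|e^{\varepsilon^2\Delta}\psi\|_\infty .
\]
It provides scales $\varepsilon_n$ and points $x_n$, at height $d_n\ge0$, such that a subsequence of $\varepsilon_n^{1/2}\psi_n(x_n+\varepsilon_n\,\cdot)$ has a nonzero weak limit $\psi$ in $L^4$. The scales are bounded because $\psi_n$ is bounded in $L^2$. The convergence is strong in $L^3_{\rm loc}$, so we can pass to the limit in the equation. Along a further subsequence we may assume that $\varepsilon_n=1$ or $\varepsilon_n\to0$, and that $d_n=0$ or $d_n/\varepsilon_n\to\infty$.

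Unless $\varepsilon_n=1$ and $d_n=0$, the limit is of one of the three types in Proposition \ref{strict}. Weak lower semicontinuity then gives $I\le\bar Q^{-2}$, which contradicts that proposition. Hence $\psi$ is a nonzero symmetric solution of \eqref{lump}. As noted above, it is smooth and decays exponentially.
\end{proof}

\section{Conclusions and discussions}\label{sconc}

A chiral edge band does not prevent exact self-trapping. When it offers one radiation channel, solitons bifurcate from a focusing band extremum along a sequence of frequencies. This covers Maxwell's equations in a modulated honeycomb crystal and Dirac walls without symmetry. On the $\tanh$ wall a reflection closes the channel, and lumps fill a half-disc of speeds and frequencies.

Several questions remain open. The proof of Theorem \ref{main} does not locate the frequencies, and it does not decide whether a given soliton has one hump or two. Theorem \ref{thmax} treats the transverse magnetic polarization, and it uses the mirror symmetry to separate the two chiral channels. Theorem \ref{thlump} covers the half of the gap adjacent to the focusing band edge. With the signs as printed in \cite{HHZ}, the example computed there ($\mu=-0.8$, $p_1=2$, $p_2=1$) lies in the other half, about which we make no claim. We have not studied stability.

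\end{document}
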